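\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title{A dimension bound for the resonant eigenstates of chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical measures of long-living resonant states when the trapped set is hyperbolic. These measures are known to be conditionally invariant, a property shared by many pure point measures. We prove that they are also spread along the unstable manifolds. If these manifolds have dimension $d$ and form a Lipschitz family of transverse dimension $\delta$, the conditional measures satisfy a Frostman bound with exponent $d-\delta$. The Lipschitz condition is automatic for maps of the plane and for potential scattering in two dimensions. The bound holds for smooth open quantum maps, for Schr\"odinger operators, and for the standard quantization of open baker's maps whose trapped set avoids the discontinuities. For $\delta<d$ it excludes atoms, which answers a question of Nonnenmacher and Rubin for these systems. A solvable model shows that the exponent is optimal, and so is the accuracy we require of approximate eigenstates.
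\end{abstract}

\maketitle

\section{Introduction}

\subsection{Resonant states in the semiclassical limit}

A wave sent onto a localized potential may linger near the trapped classical trajectories before leaking out. For $P=-h^2\Delta+V$ this effect is described by the resonances $z$ and the resonant states, which are the outgoing solutions of $(P-z)u=0$. Those with $|\operatorname{Im}z|=O(h)$ have lifetimes bounded below as $h\to0$. Quantized open maps are the discrete time analogue. There a contraction $T$ quantizes a symplectic map from which trajectories can escape, and the long-living states are the eigenvectors whose eigenvalues stay away from zero.

The macroscopic distribution of these states is encoded in their semiclassical measures. Nonnenmacher and Rubin \cite[Thm.~1]{NR} proved that, apart from possible contributions of the discontinuities, these are eigenmeasures (conditionally invariant measures) of the classical map, carried by the backward trapped set $\Gamma_+$; see also \cite{KNPS}. For Schr\"odinger operators the localization on $\Gamma_+$ is due to Bony and Michel \cite{BM}, and the conditional invariance to Nonnenmacher and Zworski \cite[Thm.~4]{NZ}.

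\subsection{The case of a fractal repeller}

Conditional invariance is a weak constraint. A single escaping point of $\Gamma_+$ generates a pure point eigenmeasure of any prescribed decay rate, and in \cite{NR} such measures were obtained as limits of approximate eigenstates. That paper ends with the problem of excluding them for true eigenstates.

For closed chaotic systems, semiclassical measures have positive entropy \cite{An} and, on surfaces, full support \cite{DJN}. For open systems, the closest result we know of is due to Keating, Nonnenmacher, Novaes and Sieber \cite{KNNS} and concerns the Walsh-quantized baker's map. They prove uniqueness of the limit at the edges of the spectrum. For one explicit eigenbasis they also bound the weight of a vertical strip of width $3^{-n}$ by $(2/3)^n$. For genuine quantizations, numerical work points to multifractal limits \cite{KLS}, but we know of no published bound on their concentration.

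Our main result, Theorem~\ref{t:main} in \S\ref{s:main}, is such a bound, valid for every sequence of long-living eigenstates. For a horseshoe of dimension $2\delta$ in the plane, it says that a strip of width $\eps$ transverse to the unstable manifolds has mass $O(\eps^{1-\delta})$, and that the same estimate holds leaf by leaf. In particular the limit measures have no atoms. Theorem~\ref{t:flow} is the version for potential scattering. Theorem~\ref{t:baker} treats the standard quantization of a family of discontinuous baker's maps, for which it also removes the diffractive terms allowed in \cite[Thm.~1]{NR}. Optimality is proved in \S\ref{s:model}.

The proof has two steps. We first show that an eigenstate lies within distance $Rh$ of $\Gamma_+$, up to an error $O(R^{-\infty})$ which is uniform in $h$. A state this thin across the leaves cannot concentrate along them, by the elementary volume bound in the fractal uncertainty principle (cf.\ \cite{DJ}). Localization at distance $h^{1-\eps}$ appears in the proofs of spectral gaps \cite{DZ,DJ,Va}, but here no power of $h$ can be lost. For linear baker's maps with smooth cutoffs, Li \cite{Li} reached the scale $h$ by an induction on scales, in order to count eigenvalues. We use the same kind of induction. Since our leaves are curved and do not belong to a smooth foliation, we replace his Fourier multipliers by an ordered product of cutoffs, one for each leaf, modelled on the Kaczmarz iteration \cite{Ka}.

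\section{Hyperbolic open maps}\label{s:classical}

\subsection{Trapped sets}

Let $\kappa$ be a smooth symplectic diffeomorphism between open subsets of $T^*\R^d$, and $Z$ a compact subset of its domain. Points outside $Z$ are considered to have escaped. We set
\[
Z_n=\{z:\ z,\kappa z,\dots,\kappa^{n-1}z\in Z\},\qquad
\Gamma_+=\bigcap_{n\ge1}\kappa^n(Z_n),\qquad K=\Gamma_+\cap\bigcap_{n\geq1}Z_n .
\]
The compact sets $\kappa^{-n}(\Gamma_+)=\Gamma_+\cap Z_n$ decrease to the trapped set $K$. We assume that $K$ is hyperbolic and lies in the interior of $Z$.

We use the following standard facts \cite[Ch.~6 and 18]{KH}. The local unstable manifolds of the points of $K$, which we call \emph{leaves}, are Lagrangian discs forming a compact family in the $C^\infty$ topology. Near $K$ their union coincides with $\Gamma_+$. There are $C>0$ and $\theta\in(0,1)$ such that $\|d\kappa^{-n}|_{TW}\|\le C\theta^n$ along every leaf $W$.

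\subsection{The lamination of $\Gamma_+$}

A \emph{chart} at $z_0\in K$ consists of affine symplectic coordinates $(x,\xi)$ centred at $z_0$, with $E^u(z_0)=\{\xi=0\}$ and $E^s(z_0)=\{x=0\}$, and of a small neighbourhood $\Omega$ of $z_0$. In $\Omega$, the set $\Gamma_+$ is a disjoint union of graphs
\[
W_t=\{(x,\nabla\varphi_t(x))\},\qquad t=\nabla\varphi_t(0)\in X,
\]
where $X\subset\R^d$ is compact. We assume that every point of $K$ has a chart with the following two properties, for some fixed $\delta\in[0,d]$.

\begin{itemize}
\item[(L)] For every multi-index $\beta$, one has $|\partial^\beta(\nabla\varphi_t-\nabla\varphi_s)|\le C_\beta|t-s|$.
\item[(D)] For $0<\rho\le r$, a $\rho$-separated subset of $X$ has at most $C(r/\rho)^\delta$ points in any ball of radius $r$.
\end{itemize}

Condition (L) is obvious for affine horseshoes. It also follows from a bunching condition.

\begin{prop}\label{p:lip}
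Condition {\rm(L)} holds if, for some $n\geq 1$,
\[
\sup_{K}\ \|d\kappa^n|_{E^u}\|\,\|(d\kappa^n|_{E^u})^{-1}\|^2<1 .
\]
In particular it always holds when $d=1$.
\end{prop}

\begin{proof}
Replace $\kappa$ by $\kappa^n$. By compactness it suffices to treat two distinct leaves $W,W'$ which are very close. Take $z\in W\cap K$, and use at each $z_j=\kappa^{-j}z$ a chart in which $x$ is isometric on $E^u(z_j)$. Over a ball of small fixed radius, the leaves containing the $j$-th preimages of $W$ and $W'$ are graphs. Let $D_j(x)$ be their difference. As long as $D_j$ is small, Taylor's formula applied to $\kappa$ between the two graphs gives
\begin{equation}\label{e:cocycle}
D_{j-1}(x)=C_j(x)\,D_j(g_j(x)).
\end{equation}
Here $g_j$ is the map induced by $\kappa^{-1}$ on the first leaf, so $g_j(0)=0$. The maps $g_j$ and the matrices $C_j$ are bounded in $C^\infty$, and both $dg_j$ and $C_j^T$ are close to $d\kappa^{-1}|_{E^u(z_{j-1})}$. Hence there is $c_0<1$ with
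\[
\|C_j\|\le c_0,\qquad \|dg_j\|\le c_0,\qquad \|C_j\|\,\|C_j^{-1}\|\,\|dg_j\|\le c_0 .
\]

Fix a small $\eta>0$. By \eqref{e:cocycle} there is a first $J$ with $|D_J(0)|\ge\eta$. Distinct leaves are disjoint and the family of leaves is compact, so $|D_J|\ge c(\eta)>0$ on the whole ball. Thus the quantities $M_{k,j}=\sup_x|\nabla^kD_j(x)|/|D_j(x)|$ are bounded for $j=J$. Differentiating \eqref{e:cocycle} gives
\[
M_{k,j-1}\le c_0M_{k,j}+C_k(1+M_{1,j}+\dots+M_{k-1,j}).
\]
By induction on $k$, the $M_{k,0}$ are bounded independently of $J$. A change of coordinates acts on $D_0$ by a formula of the type \eqref{e:cocycle}, so these bounds also hold in the chart at $z_0$. The bound for $k=1$ gives $|D_0(x)|\le C|D_0(0)|$, and (L) follows.
\end{proof}

Suppose that $d=1$ and that $K$ is a horseshoe (transitive and totally disconnected). Its stable slices then carry a measure which gives mass $\asymp r^\delta$ to the balls of radius $r$, where $\delta=\frac12\dim_HK<1$; see \cite[\S22]{Pe}. By (L), $X$ is bi-Lipschitz equivalent to such a slice. So (D) holds with this $\delta$.

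It is convenient to extend the leaves to graphs over $\R^d$. We replace $\varphi_t$ by $t\cdot x+\zeta(x/r)(\varphi_t(x)-\varphi_t(0)-t\cdot x)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$, and we shrink $\Omega$ so that the leaves are unchanged there. For small $r$, (L) then holds on $\R^d$, and
\begin{equation}\label{e:sep}
|\nabla\varphi_t(x)-\nabla\varphi_s(x)-(t-s)|\le\tfrac12|t-s|,\qquad x\in\R^d .
\end{equation}

\subsection{Measures spread along the leaves}

We say that a finite measure $\mu$, carried by the leaves, has \emph{Frostman exponent} $\sigma$ in $\Omega$ if there is a finite measure $\nu$ on $X$ such that
\begin{equation}\label{e:F}
\mu\{(x,\nabla\varphi_t(x))\in\Omega:\ t\in J,\ |x-x_0|\le\eps\}\ \le\ \eps^{\sigma}\,\nu(J)
\end{equation}
for all compact $J\subset X$, all $x_0$ and all $\eps>0$.

Disintegrate $\mu|_\Omega=\int\mu_t\,d\bar\mu(t)$ along the leaves. Applying \eqref{e:F} to countably many balls and differentiating with respect to $\bar\mu$, one finds that for $\bar\mu$-almost every $t$, and all balls,
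\[
\mu_t\{|x-x_0|\le\eps\}\le C(t)\,\eps^\sigma,\qquad \text{with}\quad\int C(t)\,d\bar\mu(t)\le\nu(X).
\]

\section{Quantized open maps and wave packets}

\subsection{Quantization}

We write $\Op$ for the Weyl quantization, $\mathcal F_h$ for the unitary semiclassical Fourier transform, and $S(1)$ for the symbols which are bounded with all their derivatives. A bounded sequence $\psi_h\in L^2(\R^d)$, $h\to0$, has semiclassical measure $\mu$ if $\la\Op(b)\psi_h,\psi_h\ra\to\int b\,d\mu$ for all $b\in C_c^\infty(T^*\R^d)$.

Our Fourier integral operators are compactly microlocalized, have symbols bounded in $C^\infty$, and may contain $O(h^\infty)$ terms; see \cite[Ch.~10--11]{Zw} and \cite[\S2.2]{DZ}. By their microsupport we mean the one in the input variables. They satisfy Egorov's theorem. They are stable under composition with one another, with metaplectic operators and with multiplication by $e^{i\varphi/h}$. If the underlying map has a generating function, $(\partial_\eta S,\eta)\mapsto(x,\partial_xS)$, they can be written as
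\begin{equation}\label{e:FIO}
Fv(x)=(2\pi h)^{-d/2}\int e^{iS(x,\eta)/h}\,b(x,\eta;h)\,\mathcal F_hv(\eta)\,d\eta+O(h^\infty)\|v\|,
\end{equation}
with $b$ bounded in $C_c^\infty$. These facts hold uniformly over families of phases and symbols which are bounded in $C^\infty$ and uniformly nondegenerate.

An \emph{open quantum map} is a Fourier integral operator $T$ associated with $\kappa$, microsupported in $Z$, with $\|T\|\le1+o(1)$. This is the framework of \cite{NSZ}, with bounded symbols. Partial absorption near $K$ is allowed.

\subsection{Packets carried by the leaves}

Fix a chart. Let $\cE(t,\rho)$ be the space of functions $e^{i\varphi_t/h}v$ such that $\mathcal F_hv$ is supported in $\{|\eta|\le\rho\}$, and let $\Pi_{t,\rho}$ be the orthogonal projector onto it. We also use the norm
\[
\|u\|_{t,\rho}=\|\la hD/\rho\ra^{d+1}e^{-i\varphi_t/h}u\|.
\]
A finite family $(t_i)$ in $X$ has \emph{multiplicity $m$ at scale $\rho$} if no ball of radius $\rho$ contains more than $m$ of its members. In this section $\rho\ge h$ and $\tau=h/\rho$. Constants do not depend on $h$, $\rho$ or the leaves, and $n$ is an arbitrary positive integer.

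For $\chi\in C_c^\infty(\R^d)$, put $\chi_{s,\rho}=e^{i\varphi_s/h}\chi(hD/\rho)e^{-i\varphi_s/h}$. Suppose that $|s-t|\le C\rho$ and let $\Phi=(\varphi_s-\varphi_t)/\rho$. By (L), $\nabla\Phi$ is bounded with all its derivatives. The operator $e^{-i\varphi_t/h}\chi_{s,\rho}e^{i\varphi_t/h}$ has the kernel
\begin{equation}\label{e:zoom}
(2\pi\tau)^{-d}\int e^{i(x-y)\cdot\eta/\tau}\,\chi\Big(\eta-\int_0^1\nabla\Phi(y+r(x-y))\,dr\Big)\,d\eta .
\end{equation}
It is therefore a standard pseudodifferential operator with small parameter $\tau$. Its full symbol is $O(\tau^\infty)$ away from the support of $\chi(\eta-\nabla\Phi(x))$, and is $1+O(\tau^\infty)$ inside the region where this function equals $1$. So the ordinary calculus applies to any bounded number of neighbouring leaves.

\begin{lem}\label{l:orth}
i) If $u\in\cE(t,R)$, $v\in\cE(s,R)$ and $|t-s|\ge8R$, then
\[
|\la u,v\ra|\le C_n(h/|t-s|)^n\|u\|\|v\|.
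\]
ii) For all $u,v$ one has $|\la u,v\ra|\le C\la|t-s|/\rho\ra^{-d-1}\|u\|_{t,\rho}\|v\|_{s,\rho}$. If $(t_i)$ has multiplicity $m$ at scale $\rho$, then
\begin{equation}\label{e:bessel}
\Big\|\sum_iu_i\Big\|^2\le Cm\sum_i\|u_i\|_{t_i,\rho}^2 .
\end{equation}
\end{lem}

\begin{proof}
For i) we may assume $|t-s|\ge h$. Use \eqref{e:zoom} with $\rho=|t-s|$, and with $\chi$ equal to $1$ on $\{|\eta|\le1/8\}$ and supported in $\{|\eta|\le1/5\}$. Then $u=\chi_{t,\rho}u$ and $v=\chi_{s,\rho}v$. The two symbols have separated supports, because $|\nabla\Phi|\ge1/2$ by \eqref{e:sep}.

For ii) we may assume $|t-s|\geq\rho$. Put $R=|t-s|/8$. Then $\|(1-\Pi_{t,R})u\|\le(\rho/R)^{d+1}\|u\|_{t,\rho}$, and likewise for $v$, while i) applies to the projected parts. Schur's test gives \eqref{e:bessel}.
\end{proof}

\subsection{A cutoff away from the lamination}

From now on $0\le\chi\le1$, $\chi=1$ on $\{|\eta|\le5\}$, and $\chi$ is supported in $\{|\eta|\le6\}$. Let $\cN_\rho=\{s_1,\dots,s_J\}$ be a maximal $\rho$-separated subset of $X$, listed in any order. We write $\chi_j=\chi_{s_j,\rho}$ and define
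\[
Q_\rho=(1-\chi_J)\cdots(1-\chi_1).
\]
This is a contraction. The next lemma shows that it removes a $\rho$-neighbourhood of the leaves, and that what it removes is a sum of packets with controlled norms.

\begin{lem}\label{l:Q}
i) Every $f\in L^2$ can be written as $f=\sum_{s\in\cN_\rho}u_s+Q_\rho f$, with
\[
u_s\in\cE(s,6\rho),\qquad \sum_s\|u_s\|^2+\|Q_\rho f\|^2\le\|f\|^2.
\]
ii) If $f_i\in\cE(t_i,\rho)$ and $(t_i)$ has multiplicity $m$ at scale $\rho$, then
\[
\Big\|Q_\rho\sum_if_i\Big\|^2\le C_n\,m\,\tau^n\sum_i\|f_i\|^2 .
\]
\end{lem}

\begin{proof}
Let $g^0=f$, $g^j=(1-\chi_j)g^{j-1}$ and $u_{s_j}=\chi_jg^{j-1}$. Since $1-(1-\chi)^2\ge\chi^2$, we have $\|g^{j-1}\|^2-\|g^j\|^2\ge\|u_{s_j}\|^2$. Summing over $j$ gives i).

For ii) take $f=\sum f_i$. Call $j$ \emph{near} $i$ if $|s_j-t_i|\le48\rho$, and \emph{far} from $i$ otherwise. Each $i$ has a bounded number of near indices. Define $f_i^0=f_i$, and let $f_i^j$ be $(1-\chi_j)f_i^{j-1}$ if $j$ is near $i$, and $f_i^{j-1}$ otherwise. By the calculus \eqref{e:zoom},
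\begin{equation}\label{e:local}
\|(1-\Pi_{t_i,2\rho})f_i^j\|_{t_i,\rho}\le C_n\tau^n\|f_i\|,\qquad
\|f_i^J\|_{t_i,\rho}\le C_n\tau^n\|f_i\|.
\end{equation}
The first bound is pseudolocality. The second holds because some $s_j$ is within $\rho$ of $t_i$, and the symbol of the corresponding factor $1-\chi_j$ vanishes for $|\eta|\le3$.

The differences $e^j=g^j-\sum_if_i^j$ satisfy $e^0=0$ and
\[
e^j=(1-\chi_j)e^{j-1}-\chi_jb_j,\qquad b_j=\Pi_{s_j,6\rho}\sum_{i:\ j\text{ far from }i}f_i^{j-1}.
\]
Since $(1-\chi)^2+\chi^2\le1$, the map $(e,b)\mapsto(1-\chi_j)e-\chi_jb$ is a contraction from $L^2\oplus L^2$ to $L^2$. The errors therefore add up in square: $\|e^J\|^2\le\sum_j\|b_j\|^2$.

Apply Lemma~\ref{l:orth} i) to $\Pi_{t_i,2\rho}f_i^{j-1}$, and Lemma~\ref{l:orth} ii) with \eqref{e:local} to the rest of $f_i^{j-1}$. This gives
\[
\|b_j\|\le C_n\tau^n\sum_i\la|s_j-t_i|/\rho\ra^{-d-1}\|f_i\|.
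\]
By Schur's test, $\|e^J\|^2\le C_nm\tau^{2n}\sum\|f_i\|^2$. The same bound holds for $\|\sum f_i^J\|^2$, by \eqref{e:bessel} and \eqref{e:local}. Finally $Q_\rho f=e^J+\sum f_i^J$.
\end{proof}

\subsection{Propagation and spreading of packets}

Let $F$ be a Fourier integral operator from one chart to another, associated with a map $\kappa_F$. We call $F$ \emph{$\gamma$-expanding} if every point of its microsupport which lies on a leaf has a neighbourhood $O$ with the following properties:
\begin{itemize}
\item $\kappa_F$ maps each nonempty $W_t\cap O$ into a leaf $W_{t'}$ of the second chart, and $|t'-s'|\ge c|t-s|$ for some $c>0$;
\item in the $x$ coordinates, the inverse of the map $W_t\cap O\to W_{t'}$ has a differential of norm at most $\gamma$.
\end{itemize}

\begin{lem}\label{l:prop}
Let $F$ be $\gamma$-expanding, with $q=24\gamma<1$. There is $\rho_0>0$ such that, for $h/q\le\rho\le\rho_0$ and $u_s\in\cE(s,6\rho)$,
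\[
\Big\|Q_{q\rho}F\sum_{s\in\cN_\rho}u_s\Big\|^2\le C_n\tau^n\sum_s\|u_s\|^2 .
\]
\end{lem}

\begin{proof}
The set $\cN_\rho$ has $O(h^{-d})$ elements, so errors of size $O(h^\infty)\|u_s\|$ can be ignored. If $W_s$ stays at a fixed distance from the microsupport of $F$ and $\rho_0$ is small, $Fu_s$ is such an error. By a microlocal partition of unity we may thus assume that $F$ is microsupported in a small compact subset of one neighbourhood $O$, and keep only the leaves which pass close to this subset.

For such a leaf, let $G=e^{-i\varphi_{s'}/h}Fe^{i\varphi_s/h}$. The associated map preserves the zero section. Near that section it therefore has a generating function $S(x,\eta)$, with $\partial_xS(x,0)=0$. The map $x\mapsto\partial_\eta S(x,0)$ is the inverse of the map between the two leaves, so $\|\partial_x\partial_\eta S(x,0)\|\le\gamma$. For $|\eta|\le6\rho$ and $\rho_0$ small, we get
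\[
|\partial_xS|\le2\gamma|\eta|\le q\rho/2,\qquad |\partial_x^\beta S|\le C_\beta\rho\quad(|\beta|\ge1),
\]
uniformly in $s$. By \eqref{e:FIO}, the kernel of $\mathcal F_hG\mathcal F_h^{-1}$ for these $\eta$ is
\[
k(\xi,\eta)=(2\pi h)^{-d}\int e^{i(S(x,\eta)-x\cdot\xi)/h}\,b(x,\eta;h)\,dx .
\]
If $|\xi|\ge q\rho$, the gradient of the phase has size at least $|\xi|/2$ and its higher derivatives are $O(|\xi|)$. Hence $|k(\xi,\eta)|\le C_nh^{-d}(h/|\xi|)^n$. Taking the Hilbert--Schmidt norm over $\{|\xi|\geq q\rho,\ |\eta|\le6\rho\}$, we find
\[
Fu_s=f_s+e_s,\qquad f_s=\Pi_{s',q\rho}Fu_s,\qquad \|e_s\|_{s',q\rho}\le C_n\tau^n\|u_s\|,
\]
up to ignored errors. The labels $s'$ have bounded multiplicity at scale $q\rho$. We conclude by applying \eqref{e:bessel} to the $e_s$ and Lemma~\ref{l:Q} ii) to the $f_s$.
\end{proof}

The dimension $\delta$ enters only through the next estimate.

\begin{lem}\label{l:spread}
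Let $\rho=Rh$ with $R\ge1$, and $u_s\in\cE(s,6\rho)$. Then
\[
\int_{|x-x_0|\le\eps}\Big|\sum_{s\in\cN_\rho}u_s(x)\Big|^2dx\le C(R\eps)^{d-\delta}\sum_s\|u_s\|^2 .
\]
\end{lem}

\begin{proof}
For $R\eps\ge1$ this follows from \eqref{e:bessel}, so let $R\eps<1$. Take $w\in C_c^\infty(\R^d)$ with $w\ge1_{\{|y|\le1\}}$, and put $x=x_0+\eps y$. Write $u_s=e^{i\varphi_s/h}v_s$. By Bernstein's inequality, all $y$-derivatives of $v_s$ are $O(R^{d/2}\|u_s\|)$. By \eqref{e:sep} and (L), the $y$-gradient of $(\varphi_s-\varphi_t)/h$ has size at least $\eps|s-t|/2h$, and the higher derivatives are $O(\eps|s-t|/h)$. Integration by parts gives
\[
\Big|\int w\Big(\frac{x-x_0}{\eps}\Big)u_s\overline{u_t}\,dx\Big|\le C(R\eps)^d\,\la\eps|s-t|/h\ra^{-d-1}\|u_s\|\|u_t\|.
\]
By (D), at most $C(2^j/(R\eps))^\delta$ points $t\in\cN_\rho$ satisfy $|s-t|\le2^jh/\eps$. Summing over $j\ge0$ and applying Schur's test proves the lemma.
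\end{proof}

\section{Delocalization of resonant eigenstates}\label{s:main}

We now state the main result. It applies to eigenstates, and also to sufficiently accurate approximate eigenstates.

\begin{thm}\label{t:main}
Let $T$ be an open quantum map whose trapped set is hyperbolic and satisfies {\rm(L)} and {\rm(D)}. Fix $\lambda_m\in(0,1]$ and
\[
\alpha>\alpha_c=\frac{\log\lambda_m}{\log\theta}.
\]
Let $\mu$ be the semiclassical measure of a sequence such that
\[
\|\psi_h\|=1,\qquad\|(T-\lambda_h)\psi_h\|\le h^\alpha,\qquad|\lambda_h|\ge\lambda_m .
\]
Then $\mu$ is a probability measure on $\Gamma_+$, and the following hold with a constant $C$ independent of the sequence.

i) Every point of $K$ has a chart in which $\mu$ has Frostman exponent $d-\delta$, with $\nu(X)\le C$.

ii) Every ball of radius $\eps$ in $T^*\R^d$ has mass at most $C\eps^{d-\delta}$. Hence every Borel set of positive mass has Hausdorff dimension at least $d-\delta$, and $\mu$ has no atoms if $\delta<d$.
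\end{thm}

For a horseshoe in the plane, (L) and (D) hold with $\delta=\frac12\dim_HK<1$, so no further hypothesis is needed.

\subsection{A local statement}

Our three theorems are deduced from the following proposition.

\begin{prop}\label{p:local}
Consider finitely many families of leaves, indexed by $a$, which satisfy {\rm(L)}, {\rm(D)} and \eqref{e:sep}. For each $a$, let $\psi_a$ be a bounded sequence in $L^2(\R^d)$. Let $0<\alpha'<\alpha$, and assume the following.
\begin{itemize}
\item[(a)] $\|\Op(b)\psi_a\|=O(h^\alpha)$ whenever $b\in S(1)$ is supported at a positive distance from the leaves of the family $a$.
\item[(b)] Up to $O(h^\alpha)$, each $\psi_a$ is a finite sum of terms of two kinds: terms $F\psi_{a'}$, where $F$ is $\gamma$-expanding from $a'$ to $a$, and terms $e^{i\varphi_t/h}c(x;h)$, where $t\in X_a$ and $c$ is bounded in $C_c^\infty$.
\item[(c)] $q=24\gamma<1$, and $q^{\alpha'}\sum_F\|F\|\le1/2$ for small $h$.
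\end{itemize}
Then there is $\rho_0>0$ such that, for all $n$,
\begin{equation}\label{e:loc}
\|Q_\rho\psi_a\|\le C_n\big((h/\rho)^n+h^\alpha\rho^{-\alpha'}\big),\qquad h\le\rho\le\rho_0 .
\end{equation}
Any semiclassical measure of $\psi_a$ has Frostman exponent $d-\delta$ in $T^*\R^d$. The mass $\nu(X_a)$ is bounded in terms of the constants in the hypotheses.
\end{prop}

If the errors in (a) and (b) are $O(h^\infty)$, then $\alpha'$ can be taken as large as we like, and (c) reduces to $24\gamma<1$.

\begin{proof}
\emph{Localization.} Let $m(\rho)=\max_a\|Q_\rho\psi_a\|$, and take $\rho_0\le1$ from Lemma~\ref{l:prop}. For $\rho\in[q\rho_0,\rho_0]$, the operator $Q_\rho$ is an ordinary $h$-pseudodifferential operator whose symbol is $O(h^\infty)$ near the leaves. So $m(\rho)=O(h^\alpha)$ in this range, by (a).

Now let $h/q\le\rho\le\rho_0$. In each term $F\psi_{a'}$ of (b), decompose $\psi_{a'}$ by Lemma~\ref{l:Q} i). Then apply $Q_{q\rho}$. The packets are handled by Lemma~\ref{l:prop}. A term $e^{i\varphi_t/h}c$ lies in $\cE(t,q\rho)$ up to $O((h/\rho)^\infty)$, so it is handled by Lemma~\ref{l:Q} ii). Using (c), we obtain
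\[
m(q\rho)\le\tfrac12q^{-\alpha'}m(\rho)+C_n(h/\rho)^n+Ch^\alpha .
\]
For $n\ge\alpha'$, the function $Y(\rho)=(h/\rho)^n+h^\alpha\rho^{-\alpha'}$ satisfies $Y(q\rho)\ge q^{-\alpha'}Y(\rho)$. If $C'$ is large enough, the inequality $m\le C'Y$ therefore passes from $\rho$ to $q\rho$. This proves \eqref{e:loc}.

\emph{Decomposition over all scales.} Fix $a$, and let $\rho_j=6^jh$ for $j\ge0$. Put $r_{-1}=\psi_a$ and $r_j=Q_{\rho_j}r_{j-1}$. By Lemma~\ref{l:Q} i),
\[
\psi_a=\sum_{i=0}^{j}\sum_{s\in\cN_{\rho_i}}u_{i,s}+r_j,\qquad u_{i,s}\in\cE(s,\rho_{i+1}),
\]
with $\sum_s\|u_{i,s}\|^2\le\|r_{i-1}\|^2$ and $\sum_{i,s}\|u_{i,s}\|^2\le\|\psi_a\|^2$. We have
\[
r_j=Q_{\rho_j}\psi_a-Q_{\rho_j}\sum_{i<j}\sum_su_{i,s}.
\]
The packets in this sum belong to $\cE(s,\rho_j)$, and their labels have multiplicity $O(6^{jd})$ at scale $\rho_j$. So \eqref{e:loc} and Lemma~\ref{l:Q} ii) give
\begin{equation}\label{e:tail}
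\limsup_{h\to0}\|r_j\|\le C_n6^{-jn}.
\end{equation}
Pass to a subsequence along which, for every $j$, the measures $\sum_s\|u_{j,s}\|^2\delta_s$ on $X_a$ converge to a measure $\nu_j$. By \eqref{e:tail}, the measure $\nu=\sum_j6^{j(d+1)}\nu_j$ has bounded mass.

\emph{The limit.} Let $\mu_a$ be the semiclassical measure of $\psi_a$. It is carried by the leaves, by (a). Let $\Sigma$ be the compact set $\{(x,\nabla\varphi_t(x)):t\in J,\ |x-x_0|\le\eps\}$, and $J'$ an open neighbourhood of $J$. Choose $b\in C_c^\infty$ with $0\le b\le1$ and $b=1$ on $\Sigma$, supported in $\{|x-x_0|<2\eps\}$ and away from the leaves $W_s$ with $s\notin J'$.

For fixed $j$, we have $\Op(b)u_{j,s}=O(h^\infty)$ when $s\notin J'$. Moreover $\|\Op(b)f\|\le(1+o(1))\|1_{\{|x-x_0|\le2\eps\}}f\|+o(1)\|f\|$. Lemma~\ref{l:spread} and \eqref{e:tail} then give, for every $j_0$,
\[
\mu_a(\Sigma)^{1/2}\le\lim_{h\to0}\|\Op(b)\psi_a\|\le C\sum_{j\le j_0}(6^j\eps)^{(d-\delta)/2}\,\nu_j(\overline{J'})^{1/2}+C6^{-j_0}.
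\]
Letting $j_0\to\infty$ and using the Cauchy--Schwarz inequality, we get $\mu_a(\Sigma)\le C\eps^{d-\delta}\nu(\overline{J'})$. It remains to shrink $J'$ to $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

For each fixed $n$ we have $\psi_h=\lambda_h^{-n}T^n\psi_h+O(h^\alpha)$, and the output of $T^n$ is microlocalized in $\kappa^n(Z_n)$. Hence $\psi_h$ is $O(h^\alpha)$ microlocally outside any neighbourhood of $\Gamma_+$, and $\mu$ is a probability measure on $\Gamma_+$.

Fix $z_0\in K$ and cover $K$ by finitely many charts $\Omega_a$, one of them centred at $z_0$. Choose $\omega_a\in C_c^\infty(\Omega_a;[0,1])$ with $\sum\omega_a=1$ near $K$, such that the cutoff of the chart at $z_0$ equals $1$ near $z_0$. Let $A_a=\Op(\omega_a)$. Let $\tilde A_a$ quantize a cutoff supported in $\Omega_a$ and equal to $1$ near $\supp\omega_a$. Let $U_a$ be the unitary operator which quantizes the affine coordinates of the chart. The functions $\psi_a=U_aA_a\psi_h$ satisfy (a).

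For large $L$ we have $\sum\omega_a=1$ near $\Gamma_+\cap Z_L$. Therefore
\[
\psi_a=\sum_{a'}F_{aa'}\psi_{a'}+O(h^\alpha),\qquad F_{aa'}=\lambda_h^{-L}\,U_aA_aT^L\tilde A_{a'}U_{a'}^{-1}.
\]
Let $z$ be a point of the microsupport of $F_{aa'}$ which lies on a leaf. Then $\kappa^Lz\in\Gamma_+\cap\Omega_a$, so the backward orbit of $\kappa^Lz$ stays near $K$, in the interior of $Z$. Thus $\kappa^L$ carries the lamination near $z$ onto the lamination near $\kappa^Lz$. By \eqref{e:sep}, the induced map on the labels is bi-Lipschitz. So $F_{aa'}$ is $\gamma$-expanding with $\gamma=C\theta^L$.

For small $h$ we also have $\sum\|F_{aa'}\|\le C\lambda_m^{-L}$. Neither constant depends on $L$. If $\alpha'\in(\alpha_c,\alpha)$, then $\theta^{\alpha'}<\lambda_m$, so (c) holds for large $L$. The semiclassical measure of $\psi_a$ is $\omega_a^2\mu$, and Proposition~\ref{p:local} gives i).

Taking $J=X$ in finitely many charts gives ii) for small balls near $K$. By Egorov's theorem and $\|T\|\le1+o(1)$, we have $\lambda_m^2\,\mu(S)\le\mu(\kappa^{-1}S)$ for Borel sets $S\subset\Gamma_+$. A fixed iterate $\kappa^{-n}$ is Lipschitz on $\Gamma_+$ and maps it close to $K$. This gives the bound for all balls. The statement on dimension is the mass distribution principle.\qed

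\subsection{Potential scattering}

Let $P=-h^2\Delta+V$ with $V\in C_c^\infty(\R^d;\R)$. Let $p=|\xi|^2+V$, with Hamiltonian flow $\Phi^t$, and fix $E>0$ such that $dp\ne0$ on $p^{-1}(E)$. Now $\Gamma_+$ and $K$ are the sets of points of $p^{-1}(E)$ whose backward, respectively full, orbit is bounded. We assume that the flow is hyperbolic on $K$.

The leaves are the local weak unstable manifolds, which are Lagrangian of dimension $d$. Charts are defined as before, with $E^u\oplus\R H_p=\{\xi=0\}$. When $d=2$, condition (L) always holds. Indeed, the proof of Proposition~\ref{p:lip} applies to the successive Poincar\'e maps along an orbit, and in flow box coordinates the leaves are products with the flow direction. If moreover the flow is transitive on $K$, then (D) holds with $\dim_HK=2\delta+1$ \cite{PS}.

\begin{thm}\label{t:flow}
Assume {\rm(L)} and {\rm(D)}. Let $u_h$ be resonant states of $P$, with resonances $|z_h-E|\le C_0h$, normalized in $L^2$ of an open ball $B\supset\supp V$. Then every point of $K$ has a chart in which each semiclassical measure of $u_h$ has Frostman exponent $d-\delta$.
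\end{thm}

The flow invariance of \cite[Thm.~4]{NZ} accounts only for the exponent $1$. For a fractal repeller in two dimensions we obtain $2-\delta>1$.

\begin{proof}
We use the standard fact that $\WF_h(u_h)\subset\Gamma_+$ (cf.\ \cite{BM,NZ}). To see it, write $u_h=-R_0(z_h)Vu_h$, where $R_0$ is the continued free resolvent. Its kernel is outgoing, so $\WF_h(u_h)$ contains no incoming point outside $B$. This wavefront set lies in $p^{-1}(E)$ and is invariant under the flow, which gives the inclusion.

Let $O\Subset T^*B$ be a neighbourhood of $K$. Let $\psi$ be obtained from $u_h$ by a microlocal cutoff which is compactly supported in $T^*B$ and equal to $1$ on $O$. Then $\WF_h(\psi)\subset\Gamma_+$ and $\WF_h((P-z_h)\psi)\subset\Gamma_+\setminus O$.

Define $A_a,\tilde A_a,U_a$ and $\psi_a=U_aA_a\psi$ as before, so that (a) holds for every $\alpha$. We take the charts so small that backward orbits from $\Gamma_+\cap\Omega_a$ remain in $O$, and that $\Omega_a$ lies in a flow box inside $O$. Let $f_a\in C_c^\infty(O)$ be a real function which coincides with the time coordinate in this box, and put $G_a=\Op(f_a)(P-z_h)$. Then $G_a\psi=O(h^\infty)$, and $G_a-G_a^*=O(h)$. For fixed $L$, Duhamel's formula gives
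\[
e^{-iLG_a/h}\psi=\psi+O(h^\infty),\qquad A_ae^{-iL(P-z_h)/h}\psi=A_a\psi+O(h^\infty).
\]

The propagator of $G_a$ serves to expand the leaves in the flow direction. It quantizes the Hamiltonian flow $\Psi_a^L$ of $f_a(p-E)$, which on $p^{-1}(E)$ is the flow of $f_aH_p$. In the flow box, $\Psi_a^{-L}$ therefore keeps each point on its orbit and multiplies its time coordinate by $e^{-L}$. In particular it moves points along $\Phi^t$ for a bounded time.

For large $L$, the set $\Phi^{-L}(\Gamma_+\cap\Omega_a)$ is close to $K$. We may thus insert the partition of unity twice, and find
\[
\psi_a=\sum_{a',a''}U_aA_a\,e^{-iL(P-z_h)/h}\,A_{a'}\,e^{-iLG_{a'}/h}\,\tilde A_{a''}U_{a''}^{-1}\,\psi_{a''}+O(h^\infty).
\]
Each operator in this sum is a Fourier integral operator with bounded symbol, associated with $\Phi^L\circ\Psi_{a'}^L$. This map preserves the lamination. The differential $d\Phi^{-L}$ sends a unit vector tangent to a leaf to a bounded multiple of $H_p$, plus an exponentially small vector. On the energy shell, $d\Psi_{a'}^{-L}$ is bounded uniformly in $L$ and multiplies $H_p$ by $e^{-L}$. So these operators are $\gamma$-expanding, with $\gamma\to0$ as $L\to\infty$. Proposition~\ref{p:local} applies.
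\end{proof}

\subsection{The standard quantization of the open baker}\label{s:baker}

Let $\cA\subset\{1,\dots,M-2\}$ have at least two elements, and put $\delta=\log|\cA|/\log M$. The open baker's map on the torus is
\[
B(x,\xi)=\Big(Mx-a,\frac{\xi+a}M\Big)\quad\text{on}\quad R_a=\Big\{\frac aM\le x<\frac{a+1}M\Big\},\quad a\in\cA .
\]
The other rectangles form the hole. Let $\cC$ be the Cantor set with digits in $\cA$. For $N=MN'$ and $h=1/(2\pi N)$, the standard quantization \cite{BV,SV,NR} is
\[
B_N=F_N^{-1}\operatorname{diag}\big(1_\cA(a)F_{N'}\big)_{0\le a<M},
\]
where $F_N$ is the unitary discrete Fourier transform. It has sharp cutoffs, so it is not a smooth Fourier integral operator.

\begin{thm}\label{t:baker}
Let $\mu$ be the semiclassical measure of normalized eigenvectors of $B_N$, with eigenvalues $|\lambda_N|\ge\lambda_m>0$. Then $|\lambda_N|^2$ has a limit $\Lambda$, and $\mu(B^{-1}S)=\Lambda\mu(S)$ for every Borel set $S$. The measure is carried by $[0,1)\times\cC$, and
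\[
\mu\{|x-x_0|\le\eps\}\le C\eps^{1-\delta},
\]
where $C$ depends only on $M$, $\cA$ and $\lambda_m$.
\end{thm}

\begin{proof}
We identify an eigenvector $\psi$ with the trigonometric polynomial
\[
\psi(x)=\sum_{\ell=0}^{N-1}(F_N\psi)(\ell)\,e^{2\pi i\ell x},
\]
which has the same norm in $L^2(0,1)$. Since $\psi$ is in the range of $B_N$, only frequencies with $\ell/N\in[1/M,1-1/M]$ occur. With $f_a(y)=\psi((y+a)/M)$, the definition of $B_N$ reads
\[
B_N\psi=M^{-1/2}\sum_{a\in\cA}e^{iax/(Mh)}\,If_a,\qquad
If(x)=\frac{e^{2\pi iN'x}-1}{N'}\sum_{j=0}^{N'-1}\frac{f(j/N')}{e^{2\pi i(x-j/N')}-1}.
\]
Here $If$ is the trigonometric polynomial with frequencies $0,\dots,N'-1$ which interpolates $f$ at the points $j/N'$.

Take $g,\chi_0\in C_c^\infty((0,1);[0,1])$ equal to $1$ near $[1/M,1-1/M]$, and $\zeta\in C_c^\infty((0,1))$ equal to $1$ near $\supp g$. The Fourier coefficients of $\zeta f_a$ outside $[0,N')$ have absolute sum $O(h^\infty)$. Hence $I(\zeta f_a)=\zeta f_a+O(h^\infty)$.

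On $\supp g$, the formula for $I$ gives $I((1-\zeta)f_a)=(e^{ix/(Mh)}-1)H_a$, with $H_a$ smooth. Since $\ell/N$ stays away from the integers, summation by parts in $j$ shows that each frequency $\ell$ contributes $O(N^{-1}|F_N\psi(\ell)|)$ to $H_a$ and to each of its derivatives. So $H_a=O(h^{1/2})$ in $C^\infty(\supp g)$. It follows that $u=g\psi\in L^2(\R)$ satisfies
\begin{equation}\label{e:baker}
\lambda_Nu=T_0u+M^{-1/2}\sum_{a\in\cA}\big(e^{i(a+1)x/(Mh)}-e^{iax/(Mh)}\big)gH_a+O(h^\infty),
\end{equation}
where $T_0$ is the open quantum map
\begin{equation}\label{e:T0}
T_0u(x)=M^{-1/2}g(x)\sum_{a\in\cA}e^{iax/(Mh)}\,(\chi_0(hD)u)\Big(\frac{x+a}M\Big).
\end{equation}

The diffracted waves in \eqref{e:baker} live on horizontal lines, and we add these lines to the lamination. Let $\varphi_t=tx$. Let $X$ be the smallest closed set which contains $0$ and $1$ and is invariant under the maps $t\mapsto(t+a)/M$, $a\in\cA$. It consists of $\cC$ and of the endpoints of the intervals used to construct $\cC$.

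This set satisfies (D). Indeed, consider a ball of radius $M^{-j}$. It contains $O(1)$ endpoints of level at most $j$, and it meets $O(|\cA|^{i-j})$ intervals of each level $i>j$. Since $|\cA|\ge2$, its intersection with $X$ is covered by $O(|\cA|^{k-j})$ intervals of length $M^{-k}$, for $k\geq j$.

The operator $T_0$ maps a state $e^{itx/h}c(x)$ with $t\in X$ to a sum of states of the same form. Iterating \eqref{e:baker} $L$ times therefore gives (b), with $\gamma=M^{-L}$ and errors $O(h^\infty)$. It also gives (a), because the output of $T_0^L$ has momentum within $M^{-L}$ of $X$ and $L$ is arbitrary. The semiclassical measure of $u$ is $g^2\mu$. By Proposition~\ref{p:local},
\begin{equation}\label{e:inner}
\mu\{|x-x_0|\le\eps,\ 1/M\le x\le1-1/M\}\le C\eps^{1-\delta}.
\end{equation}

In particular the vertical sides of the rectangles $R_a$, $a\in\cA$, have no mass. Neither does the line $\xi=0$, by the frequency support of $\psi$. Since $|\lambda_N|^2=\|B_N\psi\|^2$ is the weight of $\psi$ in these rectangles, it converges to $\Lambda=\mu(\bigcup_{a\in\cA}R_a)$.

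Let $b\in C_c^\infty((0,1)^2)$, and choose $g=1$ on the $x$-projection of its support. Equation \eqref{e:baker} gives $\lambda_Nu=T_0u+O(h^{1/2})$, so Egorov's theorem yields $\Lambda\int b\,d\mu=\int b\circ B\,d\mu$. Letting $b$ increase to $1$, we find $\Lambda\,\mu((0,1)^2)=\Lambda$. The boundary of the square thus has no mass, and the eigenmeasure equation holds for all Borel sets. Iterating it gives the support. Applying it once extends \eqref{e:inner} to all $x$.
\end{proof}

\section{A solvable model}\label{s:model}

\subsection{Riesz product eigenstates}

We show that the exponent $d-\delta$ cannot be improved. Let $\ell\ge2$ and $M\ge3\ell$, and put $m(x)=\sum_{a=1}^\ell e^{2\pi iax}$. This function has $\ell-1$ zeros in $[0,1]$. So there are distinct digits $b_1,\dots,b_\ell\in\{1,\dots,M-2\}$ such that $m$ does not vanish on the intervals $[b_a/M,(b_a+1)/M]$. With $g,\chi_0$ as in \S\ref{s:baker} and a small fixed $\lambda>0$, define
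\[
Tu(x)=\lambda\,g(x)\sum_{a=1}^\ell e^{iax/(Mh)}\,\big(m^{-1}\chi_0(hD)u\big)\Big(\frac{x+b_a}M\Big).
\]
This is an open quantum map for the affine horseshoe $((x+b_a)/M,\xi)\mapsto(x,(\xi+a)/M)$. Its leaves are horizontal and $\delta=\log\ell/\log M$. These values of $\delta$ are dense in $(0,1)$.

\begin{prop}\label{p:riesz}
Along $h=1/(2\pi M^k)$, the functions
\[
\psi_h=\ell^{-k/2}g\,\Theta_k,\qquad \Theta_k(x)=\prod_{j=0}^{k-1}m(M^jx),
\]
satisfy $\|\psi_h\|\asymp1$ and $(T-\lambda)\psi_h=O(h^\infty)$. No semiclassical measure of this sequence has a Frostman exponent larger than $1-\delta$ near every point of $K$.
\end{prop}

A rank one change of $T$, of size $O(h^\infty)$, makes $\psi_h$ an exact eigenstate.

\begin{proof}
The momenta of $\Theta_k$ lie in $[1/M,1-1/M]$, so $\chi_0(hD)\psi_h=\psi_h+O(h^\infty)$. For integers $b$ we have
\[
\Theta_k\Big(\frac{x+b}M\Big)=m\Big(\frac{x+b}M\Big)\Theta_{k-1}(x),\qquad
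\Theta_{k-1}(x)\sum_{a=1}^\ell e^{iax/(Mh)}=\Theta_k(x).
\]
The eigenvalue equation follows. The frequencies in $\Theta_k$ are distinct, so $\int_0^1|\Theta_k|^2=\ell^k$.

Fix $r\ge1$ and let $x_0=b_1(M^{-1}+\dots+M^{-r})$. For $r\le n\le k$, write the points of $I_n=[x_0,x_0+M^{-n}]$ as $x=x_0+M^{-n}y$. We consider the factors of $\Theta_k$ in three groups.
\begin{itemize}
\item For $j<r$, the point $M^jx$ lies modulo $1$ in $[b_1/M,(b_1+1)/M]$, so $|m(M^jx)|\ge c>0$.
\item For $r\le j<n$, we have $|m(M^jx)|^2=|m(M^{j-n}y)|^2\ge\ell^2\big(1-(\pi\ell M^{j-n})^2/3\big)$. The product of these factors is at least $c\,\ell^{2(n-r)}$.
\item The remaining factors form $\Theta_{k-n}(y)$.
\end{itemize}
Since $g=1$ on $I_n$, we get
\[
\int_{I_n}|\psi_h|^2\ge c_r\,\ell^{-k}\,\ell^{2n}\,M^{-n}\ell^{k-n}=c_r|I_n|^{1-\delta}.
\]
This shows that $\|\psi_h\|\asymp1$. The lower bound passes to the limit measure, because $I_n$ is closed. For large $r$, the set $\Gamma_+\cap\{x\in I_r\}$ is as close to $K$ as we wish. It is then covered by finitely many charts, and in one of them \eqref{e:F} fails for any given $\sigma>1-\delta$.
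\end{proof}

\subsection{Pseudomodes}

The threshold $\alpha_c$ in Theorem~\ref{t:main} cannot be lowered either. To see this we adapt the pseudomodes of \cite[\S5.3]{NR} to the operator \eqref{e:T0}, for which $\theta=1/M$. We take $g=1$ on $[1/(2M),1-1/(2M)]$.

\begin{prop}
Let $0<|\lambda|<1$ and $0<\alpha<\alpha_c=\log|\lambda|^{-1}/\log M$. There are normalized states with $\|(T_0-\lambda)\psi_h\|=O(h^\alpha)$ whose semiclassical measure is pure point.
\end{prop}

\begin{proof}
Fix $a\in\cA$, and put $\xi_*=a/(M-1)$. Take $x_0\in(1/(2M),1/M)$, which lies in the hole, and let $x_{n+1}=(x_n+a)/M$. For a normalized $f\in C_c^\infty(\R)$ and a small $\eta>0$, define
\[
v_n(x)=e^{i\xi_*x/h}\,(M^nh^{-\eta})^{1/2}f\big(M^nh^{-\eta}(x-x_n)\big),\qquad 0\le n\le n_0,
\]
where $n_0$ is the largest integer with $M^{n_0}\le h^{2\eta-1}$.

For small $h$ these functions have disjoint supports. Their momenta lie within $O(h^\eta)$ of $\xi_*$, so $\chi_0(hD)v_n=v_n+O(h^\infty)$, uniformly in $n$. Substituting in \eqref{e:T0}, we find $T_0v_0=O(h^\infty)$ and $T_0v_{n+1}=e^{i\vartheta}v_n+O(h^\infty)$, with $\vartheta=a\xi_*/(Mh)$. Hence $v=\sum_{n\le n_0}(\lambda e^{-i\vartheta})^nv_n$ satisfies
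\[
\|(T_0-\lambda)v\|=O(|\lambda|^{n_0})=O(h^{(1-2\eta)\alpha_c}).
\]
This is $O(h^\alpha)$ for small $\eta$. After normalization, $v$ has the semiclassical measure $(1-|\lambda|^2)\sum_n|\lambda|^{2n}\delta_{(x_n,\xi_*)}$.
\end{proof}

A rank one perturbation of size $O(h^\alpha)$ turns these pseudomodes into eigenstates, and does not affect Egorov's theorem at leading order. Theorem~\ref{t:main} therefore cannot be deduced from the leading order correspondence, which is all that the axioms of \cite{NR} provide.

\section{Concluding remarks}

The transverse dimension of $\Gamma_+$ limits how much a resonant state can concentrate along the unstable direction. The exponent $d-\delta$ is the same for all decay rates. By Proposition~\ref{p:riesz} the conditional measures need not have bounded densities, so the bound leaves room for the multifractal limits observed in \cite{KLS}.

Two cases are not covered. The first is that of higher dimensional repellers for which (L) fails. The second is the three-branch baker's map which serves as the main example in \cite{NR}. Its trapped set contains the corners of the square, so backward orbits do not stay in a compact set on which \eqref{e:baker} holds uniformly. We have also not addressed the question of which eigenmeasures satisfying \eqref{e:F} actually occur.

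\end{document}
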